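\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pt}{\partial}
\newcommand{\te}{\theta}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\x}{\bar x}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{A One-Sided Monotonicity Approach\\ to the Quantization Gradient Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Caglioti, Golse and Iacobelli that the discrete and continuous gradient flows of the one-dimensional quantization energy stay within $O(N^{-2})$ of each other for all times. The proof rests on a pointwise inequality which requires nothing of the particles except that they be ordered. As a result, no assumption on their initial spacing or on their initial distance from the continuous solution is needed.
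\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{The quantization problem and its two gradient flows}

Let $\rho$ be a probability density on $[0,1]$. To quantize $\rho$ is to replace it by a measure carried by $N$ points, and the least quadratic transport cost of doing so with the points $x^1,\ldots,x^N$ is
$$
F_{N,2}(x)=\int_0^1\min_{1\le i\le N}|z-x^i|^2\rho(z)\,dz .
$$
As $N\to\infty$, the empirical measures of the minimizers converge to $\gamma\rho^{1/3}d\te$, where $1/\gamma:=\int_0^1\rho^{1/3}$ (see the monograph \cite{GL}).

Caglioti, Golse and Iacobelli \cite{CGI} found a dynamical version of this fact. They compare the solution of $\dot x=-\nabla F_{N,2}(x)$ with the $L^2$-gradient flow of $\F[X]:=\frac1{12}\int_0^1\rho(X)(\pt_\te X)^3d\te$, that is, with the solution of
\begin{equation}\label{eq:pde}
\begin{gathered}
\pt_tX=\tfrac14\pt_\te\bigl(\rho(X)(\pt_\te X)^2\bigr)-\tfrac1{12}\rho'(X)(\pt_\te X)^3,\\
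X(t,0)=0,\qquad X(t,1)=1,\qquad X(0,\cdot)=X_0 .
\end{gathered}
\end{equation}
Their work is surveyed in \cite{I}. See also \cite{CGI2} for the planar problem and \cite{IPS} for the Eulerian form of \eqref{eq:pde}.

\subsection*{Statement of the results}

We call $x$ a \emph{configuration} if $0\le x^1<\dots<x^N\le1$. Throughout, $x(t)$ is the gradient flow of $F_{N,2}$ starting from an arbitrary configuration, and
$$
X_0(0)=0,\qquad X_0(1)=1,\qquad 0<c_0\le\pt_\te X_0\le C_0,
$$
so that $c_0\le1\le C_0$. We write $MK_1$ for the Monge--Kantorovich distance of exponent $1$, and we set $c':=c_0/192$, $\x(t):=x(N^3t)$,
$$
E_N(t):=\frac1N\sum_{i=1}^N\Bigl|\x^i(t)-X\Bigl(t,\frac{i-1/2}N\Bigr)\Bigr|^2,
\qquad \mu^N_t:=\frac1N\sum_{i=1}^N\delta_{x^i(t)} .
$$

\begin{thm}\label{thm:1}
Let $\rho\equiv1$ and $X_0\in C^{3,\alpha}([0,1])$ for some $\alpha>0$. There is a constant $C'$, depending only on $c_0$, $C_0$ and $\|X_0\|_{C^3}$, such that for all $N\ge1$ and $t\ge0$
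$$
E_N(t)\le e^{-c't}E_N(0)+\frac{C'}{N^4},\qquad
MK_1(\mu^N_t,d\te)\le\frac1{4N}+e^{-c't/N^3}+\frac{C'}{N^2}.
$$
\end{thm}

\begin{thm}\label{thm:2}
Let $\rho\in C^3([0,1])$ and $X_0\in C^2([0,1])$, and suppose that
\begin{equation}\label{eq:small}
\|\rho'\|_\infty+\|\rho''\|_\infty\le10^{-5}c_0/C_0^3 .
\end{equation}
There is a constant $C'$, depending only on $c_0$, $C_0$, $\|\rho\|_{C^3}$ and $\|X_0\|_{C^2}$, such that for all $N\ge1$ and $t\ge0$
\begin{align}
E_N(t)&\le2e^{-c't}E_N(0)+\frac{C'}{N^4},\label{eq:main}\\
MK_1(\mu^N_t,\gamma\rho^{1/3}d\te)&\le\frac1{4N}+e^{-c't/N^3}+\frac{C'}{N^2}.\label{eq:MK}
\end{align}
\end{thm}

\begin{cor}\label{cor}
Let $\rho\in C^2([0,1])$ satisfy $\|\rho'\|_\infty+\|\rho''\|_\infty\le10^{-5}$. The empirical measure $\mu^N$ of any minimizer of $F_{N,2}$ satisfies $MK_1(\mu^N,\gamma\rho^{1/3}d\te)\le C/N$, with $C$ an absolute constant.
\end{cor}

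These statements contain Theorems 1.1 and 1.2 and Corollary 1.3 of \cite{CGI}. Indeed, Theorem 1.2 there assumes that each particle starts within $\bar C/N^2$ of the corresponding value of $X_0$, and then \eqref{eq:main} gives
$$
E_N(t)\le(2\bar C^2+C')/N^4\qquad\text{for all }t\ge0.
$$
Moreover, the right-hand side of \eqref{eq:MK} is at most $(C'+2)/N$ when $c't\ge N^3\log N$, and at most $\frac1{4N}+(C'+1)/N^2$ when $c't\ge2N^3\log N$.

\subsection*{Strategy of the proof and earlier work}

The $L^2$ stability estimate of \cite[Lemma 4.3]{CGI} requires the gaps between particles to be of order $1/N$, and the main difficulty in \cite{CGI} is to guarantee this at all times. For $\rho\equiv1$ it follows from a discrete maximum principle. For general $\rho$ it is obtained by an induction over time intervals, in which the $L^2$ estimate alternates with a short-time $L^\infty$ estimate.

We never estimate these gaps. After piecewise affine interpolation, $N^2F_{N,2}$ is \emph{exactly} the functional $\F$ with the constant $\frac1{12}$ replaced by a weight. One algebraic identity then shows that its gradient is strongly monotone between two configurations as soon as \emph{one} of them is well spaced (Lemma \ref{lem:mono}). We build the well spaced one from $X$, so a consistency estimate and a single application of Gronwall's lemma give \eqref{eq:main}. The same lemma provides the bounds on higher derivatives of $X$, and \eqref{eq:MK} follows by taking $X$ stationary.

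The closest antecedents of Lemma \ref{lem:mono} are \cite[Lemma 4.3 and Proposition 4.5]{CGI}, where both solutions are controlled. We also use the Eulerian unknown $u$ introduced in \cite{CGI}. Asking regularity of only one of two solutions is the weak--strong principle \cite{D}, which was applied to other particle schemes in \cite{GMN,N}. The difference quotient argument in Lemma \ref{lem:energy} is standard for monotone operators \cite{B}. Cell averages and correctors are classical in numerical analysis \cite{JS,S}.

We do not use the uniform $C^4$ bound on $X$ invoked in \cite{CGI}, because it requires compatibility conditions on $X_0$ that the theorems do not assume. For instance, if $\rho\equiv1$ then \eqref{eq:pde} forces $\pt_{\te\te}X(t,0)=0$ for $t>0$, whatever the value of $\pt_{\te\te}X_0(0)$. The only result we quote, apart from textbook inequalities, is the classical solvability of a uniformly parabolic equation, stated in Section \ref{sec:cont}.

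Section \ref{sec:prel} contains the estimates common to both theorems. Section \ref{sec:one} serves only to remove the factor $2$ from \eqref{eq:main} when $\rho\equiv1$. Section \ref{sec:gen}, which is independent of it, proves Theorem \ref{thm:2} and the corollary.

\section{Preliminary results}\label{sec:prel}

For functions of $(t,\te)$, a dot denotes $\pt_t$ and a prime denotes $\pt_\te$. We write $\|\cdot\|$ for the norm of $L^2(0,1)$ and $|x|_N^2:=\frac1N\sum_i|x^i|^2$. We often use that $\|v\|\le\|v\|_\infty\le\|v'\|$ when $v(0)=0$. Set
$$
a:=c_0/4,\qquad b:=3C_0,\qquad c:=a/12,\qquad \e:=\|\rho'\|_\infty+\|\rho''\|_\infty .
$$
To prove \eqref{eq:main} we only need the following consequence of \eqref{eq:small}, which we assume from now on:
\begin{equation}\label{eq:eps}
21\,\e\,b^3\le a .
\end{equation}
Since $\int_0^1\rho=1$, it implies $|\rho-1|\le\e\le1/5$. Constants $C$, and those implicit in $O(\cdot)$, depend only on the quantities listed in the theorem being proved.

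Let $\mathcal A$ be the set of nondecreasing Lipschitz maps of $[0,1]$ that fix $0$ and $1$. For $U\in\mathcal A$ and a weight $\kappa$ we define
$$
\F_\kappa[U]:=\int_0^1\kappa\,\rho(U)U'^3\,d\te,\qquad
P[U]:=\tfrac14\rho(U)U'^2,\qquad S[U]:=\rho'(U)U'^3 .
$$
Then $\F=\F_{1/12}$, equation \eqref{eq:pde} reads $\dot X=P[X]'-\frac1{12}S[X]$, and the first variation of $\F_\kappa$ is
$$
D\F_\kappa[U]v=\int_0^1\kappa\,\bigl(3\rho(U)U'^2v'+\rho'(U)U'^3v\bigr)\,d\te .
$$

\subsection{The discrete gradient flow}

Let $h:=1/N$ and $s_j:=jh$, and let $\te_i$ be the midpoint of the cell $I_i:=[s_{i-1},s_i]$. Define
$$
k(\te):=N^2(\te-\te_i)^2\qquad\text{for }\te\in I_i .
$$
Then $0\le k\le\frac14$, and $k$ has mean $\frac1{12}$ on each half of each cell.

The \emph{interpolant} of a configuration $x$ is the map $U\in\mathcal A$ with $U(\te_i)=x^i$ which is affine between consecutive points of $0,\te_1,\ldots,\te_N,1$. It maps $I_i$ onto the Voronoi cell of $x^i$, and $U(\te)-x^i=(\te-\te_i)U'(\te)$ on $I_i$. The substitution $z=U(\te)$ therefore gives
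\begin{equation}\label{eq:exact}
N^2F_{N,2}(x)=\F_k[U].
\end{equation}
Differentiating $F_{N,2}$, integrating by parts and making the same substitution, we find
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_i(x):=-N^2\frac{\pt F_{N,2}}{\pt x^i}(x)&=2N^2\int_{U(I_i)}(z-x^i)\rho(z)\,dz\\
&=P[U](s_i)-P[U](s_{i-1})-\int_{I_i}k\,S[U]\,d\te .
\end{aligned}
\end{equation}
The rescaled flow solves $h\,\dot{\x}^i=\Phi_i(\x)$. By the first line of \eqref{eq:Phi}, each gap $\ell$ between consecutive points of $0,x^1(t),\ldots,x^N(t),1$ satisfies $\dot\ell\ge-C\ell^2$, and a particle placed at $0$ or $1$ moves inward. Hence $x(t)$ exists and is a configuration for all $t\ge0$.

\subsection{The monotonicity inequality}

\begin{lem}\label{lem:mono}
Let $U,Y\in\mathcal A$ with $a\le Y'\le b$, and set $v:=U-Y$. Suppose either that $\kappa\equiv\frac1{12}$, or that $\kappa=k$ and $U,Y$ are interpolants of configurations. Then
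$$
D\F_\kappa[U]v-D\F_\kappa[Y]v\ge c\,\|v'\|^2 .
$$
\end{lem}

\begin{proof}
Write $p:=U'$ and $q:=Y'$. Since $p^3-q^3=(p+2q)v'^2+3q^2v'$, the integrand on the left-hand side is $\kappa$ times
\begin{multline*}
\bigl[3\rho(U)(p+q)+\rho'(U)\,v\,(p+2q)\bigr]v'^2\\
+3q^2\bigl[\rho(U)-\rho(Y)+\rho'(U)v\bigr]v'+q^3\bigl[\rho'(U)-\rho'(Y)\bigr]v .
\end{multline*}
As $p\ge0$ and $|v|\le1$, the first bracket is at least $(3-5\e)(p+q)\ge2a$. So the whole expression is at least
$$
2a\,v'^2-6\e b^2|v||v'|-\e b^3v^2 .
$$
In both cases $\kappa\le\frac14$ and $\int_0^1\kappa v'^2=\frac1{12}\|v'\|^2$, because in the second case $v'$ is constant on each half cell. The integral is thus at least $(\frac a6-\frac74\e b^3)\|v'\|^2$, and \eqref{eq:eps} concludes the proof.
\end{proof}

\subsection{The continuous gradient flow}\label{sec:cont}

As in \cite{CGI}, we construct $X$ from an Eulerian equation, here with the no-flux condition that corresponds to fixed endpoints. Let $m:=\rho^{1/3}$, define $u_0\in C^1([0,1])$ by $(mu_0)\circ X_0=1/X_0'$, and consider
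\begin{equation}\label{eq:u}
m\,\pt_tu=\tfrac12\pt_z\bigl(m\,u^{-3}\pt_zu\bigr),\qquad
\pt_zu|_{z=0,1}=0,\qquad u(0,\cdot)=u_0 .
\end{equation}
Once $u^{-3}$ is truncated outside the range of $u_0$, this equation is uniformly parabolic, and the maximum principle makes the truncation inactive. We use the following classical facts (see \cite[Sections 14--15]{A}, \cite{Y} and \cite[Chapters IV--V]{LSU}).
\begin{enumerate}
\item[(P1)] Problem \eqref{eq:u} has a solution $u$, continuous on $[0,\infty)\times[0,1]$, with $\min u_0\le u\le\max u_0$ and with $\pt_tu,\pt_zu,\pt_{zz}u$ continuous on $(0,\infty)\times[0,1]$.
\item[(P2)] If $m\equiv1$ and $u_0\in C^{2,\alpha}$, then $u$ is smooth on $(0,\infty)\times[0,1]$, and $\pt_zu,\pt_{zz}u$ are continuous on $[0,\infty)\times(0,1)$. This is needed only in Section \ref{sec:one}.
\end{enumerate}
The mass $\int_0^1mu\,dz=1$ is conserved, so the relation $\int_0^{X(t,\te)}mu\,dz=\te$ defines $X(t)\in\mathcal A$, with $X(0)=X_0$. Differentiating it gives
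$$
X'=\frac1{mu}\circ X,\qquad
\dot X=-\frac{\pt_zu}{2u^4}\circ X=\tfrac14m(X)\bigl(m(X)^2X'^2\bigr)',
$$
and the last expression equals $P[X]'-\frac1{12}S[X]$. Hence $X$ solves \eqref{eq:pde}. By Lemma \ref{lem:mono}, its $L^2$ distance from any other solution with values in $\mathcal A$ is nonincreasing, so it is the only one. By (P1), $X'$ is continuous up to $t=0$, while $X'''$ and $\dot X'$ are continuous for $t>0$. Since $\max m\le2\min m$, the bounds on $u$ give
\begin{equation}\label{eq:slope}
c_0/2\le X'\le2C_0 .
\end{equation}

\begin{lem}\label{lem:energy}
We have $\ \sup_{t>0}\|\dot X\|^2+\int_0^\infty\|\dot X'\|^2dt\le C$.
\end{lem}

\begin{proof}
Lemma \ref{lem:mono} and an integration by parts, which uses $X_0\in C^2$, give
$$
\tfrac12\tfrac d{dt}\|X-X_0\|^2=-D\F[X](X-X_0)\le-D\F[X_0](X-X_0)\le C\|X-X_0\| .
$$
Hence $\|X(\tau)-X_0\|\le C\tau$. For $v(t):=X(t+\tau)-X(t)$, Lemma \ref{lem:mono} gives $\frac d{dt}\|v\|^2\le-2c\|v'\|^2$, so that
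$$
\|v(t)\|^2+2c\int_0^t\|v'\|^2\le C\tau^2.
$$
Divide by $\tau^2$, let $\tau\to0$ and apply Fatou's lemma.
\end{proof}

To control the space derivatives, we rewrite \eqref{eq:pde} as
\begin{equation}\label{eq:chi}
\frac{X''}6+\chi=\frac{\dot X}{3\rho(X)X'},\qquad\text{where}\quad
\chi:=\frac{\rho'(X)X'^2}{18\rho(X)} .
\end{equation}
Together with \eqref{eq:slope}, this gives $|X''|+|\chi'|\le C(1+|\dot X|)$. Differentiating \eqref{eq:chi} once, we get
\begin{equation}\label{eq:g}
|X''|+|\chi'|+|X'''|+|S[X]''|\le Cg,\qquad
g:=1+\|\dot X\|_\infty+\dot X^2+|\dot X'| .
\end{equation}
As $\dot X$ vanishes at $\te=0,1$ and $\|\dot X\|\le C$, we have $\|g\|\le C(1+\|\dot X'\|)$. For $0\le j\le N$ we set
$$
g_j:=N\int_{[0,1]\cap[s_j-h,s_j+h]}g\,d\te,\qquad\text{so that}\quad
g_j\ge1+\|\dot X\|_\infty,\quad h\sum_{j=0}^Ng_j^2\le4\|g\|^2 .
$$

\subsection{Consistency and stability}

We say that a configuration $y$ \emph{fits} $X$ at a time $t>0$ if its interpolant $Y$ satisfies $a\le Y'\le b$ and if, whenever $s_j$ is an endpoint of $I_i$,
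\begin{equation}\label{eq:fit}
y^i=X(s_j)+(\te_i-s_j)X'(s_j)+h^2\beta_j+O(h^3g_j),
\end{equation}
for some numbers $\beta_0,\ldots,\beta_N$ with $|\beta_j|\le C|\dot X(s_j)|$. The constants are understood to be independent of $t$ and $N$.

\begin{lem}\label{lem:cons}
If $y$ fits $X$, then for every Lipschitz function $v$ vanishing at $0$ and $1$,
$$
\Bigl|\sum_{i=1}^N\Bigl(\int_{I_i}\dot X\,d\te-\Phi_i(y)\Bigr)v(\te_i)\Bigr|\le Ch^2\|g\|\,\|v'\| .
$$
\end{lem}

\begin{proof}
We first observe that
\begin{equation}\label{eq:nodes}
|Y(s_j)-X(s_j)|+|Y'(s_j)-X'(s_j)|\le Ch^2g_j,\qquad 0\le j\le N .
\end{equation}
For $0<j<N$ this follows by adding and subtracting \eqref{eq:fit} for $i=j$ and $i=j+1$. For $j=0$ we have $Y(0)=X(0)=0$, $Y'(0)=2y^1/h$ and $\beta_0=0$. The case $j=N$ is symmetric.

Integrating \eqref{eq:pde} over $I_i$ and subtracting \eqref{eq:Phi}, we obtain $\int_{I_i}\dot X-\Phi_i(y)=\pi_i-\pi_{i-1}+\sigma_i$, where
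$$
\pi_j:=P[X](s_j)-P[Y](s_j),\qquad
\sigma_i:=\int_{I_i}\bigl(k\,S[Y]-\tfrac1{12}S[X]\bigr)\,d\te .
$$
By \eqref{eq:nodes}, $|\pi_j|\le Ch^2g_j$. To bound $\sigma_i$, set $T_U(r):=S[U](\te_i+r)+S[U](\te_i-r)$ for $0<r\le h/2$. Since $k$ is even about $\te_i$ and has mean $\frac1{12}$,
$$
|\sigma_i|\le h\,|T_Y(h/2)-T_X(h/2)|+h^2\sup|T_X'|+h^2\sup|T_Y'| .
$$
The first difference is $O(h^2(g_{i-1}+g_i))$ by \eqref{eq:nodes}. By \eqref{eq:g} and \eqref{eq:nodes},
\begin{align*}
|T_X'(r)|&\le\int_{I_i}|S[X]''|\,d\te\le Chg_i,\\
|T_Y'(r)|&=\bigl|\rho''(Y(\te_i+r))Y'(s_i)^4-\rho''(Y(\te_i-r))Y'(s_{i-1})^4\bigr|\\
&\le Ch+C|Y'(s_i)-Y'(s_{i-1})|\le Ch(g_{i-1}+g_i).
\end{align*}
Hence $|\sigma_i|\le Ch^3(g_{i-1}+g_i)$. After summation by parts and the Cauchy--Schwarz inequality, the sum in the statement is bounded by
\[
\Bigl(h\sum_{j=0}^N\pi_j^2\Bigr)^{1/2}\|v'\|+\|v\|_\infty\sum_{i=1}^N|\sigma_i|\le Ch^2\|g\|\,\|v'\|.\qedhere
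\]
\end{proof}

\begin{prop}\label{prop:stab}
Let $y(t)$ be a curve of configurations, continuous for $t\ge0$, which is $C^1$ and fits $X$ for $t>0$. Let $v:=U-Y$, where $U$ and $Y$ are the interpolants of $\x(t)$ and $y(t)$. Suppose that
\begin{equation}\label{eq:G}
\Bigl|\sum_{i=1}^N\Bigl(h\dot y^i-\int_{I_i}\dot X\,d\te\Bigr)v(\te_i)\Bigr|\le h^2G(t)\|v'\|,
\qquad\int_0^\infty G^2\,dt\le C .
\end{equation}
Then $|\x(t)-y(t)|_N^2\le e^{-ct}|\x(0)-y(0)|_N^2+Ch^4$ for all $t\ge0$.
\end{prop}

\begin{proof}
We have
$$
\frac12\frac d{dt}|\x-y|_N^2=\sum_i\bigl(\Phi_i(\x)-\Phi_i(y)\bigr)v(\te_i)+\sum_i\bigl(\Phi_i(y)-h\dot y^i\bigr)v(\te_i).
$$
By \eqref{eq:exact} and the chain rule, the first sum equals $D\F_k[Y]v-D\F_k[U]v$, which is at most $-c\|v'\|^2$ by Lemma \ref{lem:mono}. By Lemma \ref{lem:cons} and \eqref{eq:G}, the second is at most $Ch^2(\|g\|+G)\|v'\|$. Since $|\x-y|_N\le\|v'\|$, Young's inequality gives
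$$
\frac d{dt}|\x-y|_N^2\le-c\,|\x-y|_N^2+Ch^4\bigl(1+\|\dot X'\|^2+G^2\bigr).
$$
We conclude by Gronwall's lemma and Lemma \ref{lem:energy}.
\end{proof}

Each of the two theorems now follows from a choice of $y$.

\section{The case $\rho\equiv1$}\label{sec:one}

We prove the first estimate of Theorem \ref{thm:1}. The second is a special case of \eqref{eq:MK}. Let $d(\te):=\min\{\te,1-\te\}$ and $V:=\dot X$.

\begin{lem}\label{lem:weight}
Under the assumptions of Theorem \ref{thm:1}, $\int_0^\infty\|d\,V''\|^2dt\le C$.
\end{lem}

\begin{proof}
Here $V=\frac12X'X''$, so $\dot V=\frac12(X'V')'$ and $\|X''\|_\infty\le C\|V'\|$. For $\delta>0$ let $\eta:=(d-\delta)_+$ and $H:=\|\eta V'\|^2$. By (P2), $H$ is continuous up to $t=0$, with $H(0)\le C$. For $t>0$, an integration by parts, \eqref{eq:slope} and Young's inequality give
\begin{align*}
\dot H&=-\int_0^1(\eta V''+2\eta'V')(X'\eta V''+X''\eta V')\,d\te\\
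&\le-a\|\eta V''\|^2+C\|V'\|^2(1+H).
\end{align*}
Since $\int_0^\infty\|V'\|^2dt\le C$, Gronwall's lemma gives $H\le C$, and then $\int_0^\infty\|\eta V''\|^2dt\le C$. Now let $\delta\to0$.
\end{proof}

We apply Proposition \ref{prop:stab} with $y^i:=X(t,\te_i)$. The slopes of $Y$ are difference quotients of $X$, so they lie in $[a,b]$. Taylor's formula and \eqref{eq:g} give \eqref{eq:fit} with $\beta_j=X''(s_j)/8=V(s_j)/(4X'(s_j))$. Thus $y$ fits $X$.

It remains to check \eqref{eq:G}. The error of the midpoint rule is
$$
\int_{I_i}V\,d\te-hV(\te_i)=\int_{I_i}KV''\,d\te,\qquad
K:=\tfrac12\operatorname{dist}(\te,h\mathbb Z)^2\le h\min\{h,d\}.
$$
On $I_i$ we have $v(\te_i)=v+(\te_i-\te)v'$, hence $K|v(\te_i)|\le h^2d\,(|v|/d+|v'|)$. By Hardy's inequality $\|v/d\|\le2\|v'\|$ and Lemma \ref{lem:weight}, \eqref{eq:G} holds with $G=3\|d\,V''\|$. Therefore $E_N(t)\le e^{-ct}E_N(0)+Ch^4$, which is the claim since $c\ge c'$. \qed

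\section{The case of a general density}\label{sec:gen}

\subsection{Convergence of the gradient flows}

To prove \eqref{eq:main} we take $\chi$ as in \eqref{eq:chi} and set
$$
y^i(t):=N\int_{I_i}\bigl(X+h^2\chi\bigr)\,d\te .
$$
Without the term $h^2\chi$, the slopes of $Y$ would be averages of $X'$ and would lie in $[c_0/2,2C_0]$. That term changes them by at most $2h\|\chi\|_\infty\le\e C_0^2\le a$. Hence $y$ is a configuration and $a\le Y'\le b$.

If $s_j$ is an endpoint of $I_i$, Taylor's formula at $s_j$ and \eqref{eq:g} give
$$
y^i=X(s_j)+(\te_i-s_j)X'(s_j)+h^2\Bigl(\frac{X''}6+\chi\Bigr)(s_j)+O(h^3g_j).
$$
By \eqref{eq:chi}, the coefficient of $h^2$ is $O(|\dot X(s_j)|)$, which is the reason for including $\chi$. Thus $y$ fits $X$. Moreover,
$$
h\dot y^i-\int_{I_i}\dot X\,d\te=h^2\int_{I_i}\dot\chi\,d\te,\qquad|\dot\chi|\le C(|\dot X|+|\dot X'|),
$$
so by Lemma \ref{lem:energy}, \eqref{eq:G} holds with $G=C\|\dot X'\|$. Finally, $|y^i-X(\te_i)|\le h\int_{I_i}(|X''|+|\chi|)\,d\te$, so that for all $t\ge0$
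$$
\frac1N\sum_i|y^i-X(\te_i)|^2\le Ch^4(1+\|X''\|^2)\le Ch^4 .
$$
Proposition \ref{prop:stab} and the triangle inequality now yield
\begin{equation}\label{eq:final}
E_N(t)^{1/2}\le e^{-ct/2}E_N(0)^{1/2}+Ch^2 ,
\end{equation}
and squaring gives \eqref{eq:main}. \qed

\subsection{The Eulerian picture}

\begin{proof}[Proof of \eqref{eq:MK}]
Define $X_\infty$ by $\gamma\int_0^{X_\infty(\te)}m\,dz=\te$. It is the stationary solution of \eqref{eq:pde} corresponding to $u\equiv\gamma$, and it pushes $d\te$ forward to $\gamma\rho^{1/3}d\te$. We have $\frac12\le X_\infty'\le2$, and $|X_\infty''|$ is bounded by an absolute constant.

Since $\e\le10^{-5}$, condition \eqref{eq:eps} also holds with $(c_0,C_0)$ replaced by $(\frac12,2)$, in which case $c=1/96$. As the initial configuration in \eqref{eq:final} is arbitrary, we may apply that estimate with $X\equiv X_\infty$ and $E_N(0)\le1$. Coupling $x^i(t)$ with $X_\infty(\te)$ for $\te\in I_i$, we get
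$$
MK_1(\mu^N_t,\gamma\rho^{1/3}d\te)\le e^{-t/(192N^3)}+Ch^2+\sum_i\int_{I_i}|X_\infty-X_\infty(\te_i)|\,d\te .
$$
The $i$-th integral equals $\frac{h^2}4X_\infty'(\te_i)+O(h^3)=\frac h4\int_{I_i}X_\infty'\,d\te+O(h^3)$. So the sum is $\frac h4+O(h^2)$, which completes the proof of Theorems \ref{thm:1} and \ref{thm:2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The points of a minimizer are distinct and lie in $(0,1)$, since otherwise moving one of them would lower $F_{N,2}$. Once ordered, they form a stationary solution of the discrete flow, and we let $t\to\infty$ in the previous proof. For $X\equiv X_\infty$ we have $g\equiv1$, and the third derivative of $\rho$ enters only in the bounds on $T_X'$ and $T_Y'$ in Lemma \ref{lem:cons}. If $\rho$ is merely $C^2$, both are still bounded by an absolute constant. Then $\sigma_i=O(h^2)$, and \eqref{eq:final} holds with $Ch$ in place of $Ch^2$ and $C$ absolute, which suffices.
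\end{proof}

\end{document}
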